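\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Ln}{\mathcal{L}^N}
\newcommand{\Hn}{\mathcal{H}^{N-1}}

\begin{document}

\begin{center}
{\Large\bf Relaxation with Lower Order Terms in the Space of Functions of Bounded Hessian and in its Higher Order Analogues}

\vspace{.4cm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $\Om\subset\R^N$ be open and bounded, and let $k\ge2$. We compute the relaxation of
\[ F[u]=\int_\Om f(x,u,\nabla u,\dots,\nabla^k u)\,dx \]
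on the space of functions whose $k$th derivative is a measure, for integrands of linear growth in $\nabla^ku$. It is the sum of a bulk term, a Cantor term, and a crease term given by a periodic cell formula. This is the counterpart of the $BV$ theorem of Fonseca and M\"uller in every order, and for $k=2$ it carries out the program proposed by Hagerty. Along sequences bounded in $W^{k,1}$ we assume no convexity, no coercivity and no recession limit. Under local coercivity the bound can be dropped. Truncation, which is not available for $k\ge2$, is replaced by the excision of sets of small Hausdorff content.

\vspace{.25cm}
\noindent\textit{Mathematics Subject Classification (2020):} 49J45, 49Q20, 46E35\\
\textit{Keywords: bounded Hessian, relaxation, quasiconvexity, Hausdorff content.}
\end{abstract}

\section{Introduction}

Energies that grow linearly in second derivatives describe plastic plates \cite{D84}, second order structured deformations \cite{FHP19}, and image restoration without staircasing \cite{DFLM09}. Their minimizing sequences develop creases, and the limits lie in the space $BH$ of functions of bounded Hessian. Often the price of curvature depends on the slope or on the value of the field, as in $\int\psi(u,\nabla u)|\nabla^2u|\,dx$.

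For first order energies, relaxation in $BV$ is due to Ambrosio and Dal Maso \cite{ADM92} for $f(\nabla u)$ and to Fonseca and M\"uller \cite{FM93} for $f(x,u,\nabla u)$; see also \cite{BFM98,RS20}, and \cite{CFV20} for $BD$. Hagerty \cite{H18} treated $f(x,\nabla^2u)$ in $BH$ and named the inclusion of lower order terms as the eventual goal. We reach that goal here, for derivatives of any order.

Let $N,k\ge2$ and $d\ge 1$, and let $\Om\subset\R^N$ be open and bounded. We allow a fixed, possibly discontinuous, coefficient $a\in W^{1,1}(\Om;\R^m)$, and set
\[ p_u:=(a,u,\dots,\nabla^{k-2}u),\qquad F[u]:=\int_\Om f(x,p_u,\nabla^{k-1}u,\nabla^ku)\,dx,\quad u\in W^{k,1}(\Om;\R^d). \]
We study the relaxation used in \cite{H18}, and also the one without an a priori bound:
\begin{align*}
\cF[u]&:=\inf\Big\{\liminf_n F[u_n]:\ u_n\to u\text{ in }L^1,\ \sup_n\|u_n\|_{W^{k,1}}<\infty\Big\},\\
\cF^*[u]&:=\inf\Big\{\liminf_n F[u_n]:\ u_n\in W^{k,1},\ u_n\to u\text{ in }W^{k-1,1}_{\rm loc}\Big\}.
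\end{align*}
Suppose that $v:=\nabla^{k-1}u$ has bounded variation and jump set $J$. Theorem \ref{main} states that $\cF[u]$ equals
\begin{equation}\label{G}
\begin{aligned}
\cG[u]:={}&\int_\Om \cQ_kf(x,p_u,v,\nabla^ku)\,dx+\int_\Om f^c\Big(x,p_u,v,\frac{dD^k_cu}{d|D^k_cu|}\Big)\,d|D^k_cu|\\
&+\int_J K(x,p_u,v^+,v^-,\nu)\,d\Hn .
\end{aligned}
\end{equation}
Here $\cQ_kf$ is the $k$-quasiconvex envelope, and $f^c$ and $K$ are defined in (\ref{fc}) and (\ref{K}). Theorem \ref{main2} gives the same formula for $\cF^*$ under local coercivity. If $f$ is coercive or $k$-quasiconvex, then $f^c$ is the recession function $(\cQ_kf)^\infty$. In general it is not, and the formula in \cite[Theorem 4.1]{H18} needs this correction for noncoercive integrands (Remark \ref{ex1}).

Earlier work of higher order includes that of Amar and De Cicco \cite{AdC94}, and that of Arroyo-Rabasa, De Philippis and Rindler \cite{ADPR20} on $\cA$-free measures without lower order terms. Fonseca, Leoni, Mal\'y and Paroni \cite{FLMP02} prove lower semicontinuity in $W^{k,1}$ with lower order terms, under convexity conditions stronger than $k$-quasiconvexity. Related representations by the global method appear in \cite{FHP19,DZ26}.

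The difficulty is that $|\nabla^ku_n|$ may concentrate exactly where the lower derivatives of $u_n$ are far from those of $u$. For $k=1$ one removes that region by truncating $u_n$. For $k\ge2$ this fails, because a truncated gradient is not a gradient. We use instead that, after blow-up, the region has small $(N-1)$-dimensional Hausdorff content. Theorem \ref{excision} shows that any such set can be cut out of a bounded sequence at a cost that tends to zero. Theorem \ref{filling} extends this to sequences whose $k$th derivatives are not controlled inside the set. These results rest on an inequality of Adams \cite{Ad88}, the partition of unity of Harvey and Polking \cite{HP70}, and De Giorgi's slicing. Theorem \ref{filling} is in the spirit of the removal of small cracks in \cite{CCS22}. The rest of the proof follows the blow-up method of \cite{ADM92,FM93} and the covering argument of \cite{BFM98}.

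Two questions are not settled here. We do not identify the crease term of $\cF^*$ when coercivity degenerates as a function of $\nabla^{k-1}u$. Nor do we address the computation of $\cQ_kf$. For scalar Hessians, lamination does not give it when $N=3$, and the case $N=2$ is open \cite{ABGP26}.

Section 2 fixes the hypotheses and describes the blow-ups. Section 3 contains the excision results. Section 4 proves the relaxation theorems and ends with two examples.

\section{Preliminaries}

Let $X_j$ be the space of symmetric $j$-linear maps from $\R^N$ to $\R^d$, with the Euclidean norm. Set $P:=\R^m\times X_0\times\dots\times X_{k-2}$ and
\[ \Lambda:=\{b\otimes\nu^{\otimes k}: b\in\R^d,\ |\nu|=1\}\subset X_k . \]
A \emph{unit cube} is an open cube of side one centered at $0$, with any orientation. For each unit vector $\nu$ we fix a unit cube $Q_\nu=Q_{-\nu}$ with two faces normal to $\nu$. The average of $g$ on $B$ is $(g)_B$. We omit the targets of function spaces. We often use that two functions in $W^{k,1}$ which agree on a set have the same derivatives up to order $k$ almost everywhere on it.

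Let $BV^k(\Om):=\{u\in W^{k-1,1}(\Om):\nabla^{k-1}u\in BV(\Om)\}$, so that $BV^2=BH$. For $u\in BV^k(\Om)$ and $v=\nabla^{k-1}u$ we have (see \cite{AFP00})
\[ D^ku=\nabla^ku\,\Ln+D^k_su,\qquad D^k_su=D^k_cu+(v^+-v^-)\otimes\nu\,\Hn|_J . \]
By Alberti's theorem \cite{Al93}, the polar of $D^k_su$ has the form $\eta\otimes\nu$ almost everywhere. Being symmetric, it lies in $\Lambda$. We put
\[ \sigma:=\Ln|_\Om+|D^k_su|, \]
a measure that vanishes on $\Hn$-null sets. Pointwise values of $p_u$ and $v$ are approximate limits.

We use the following form of the differentiation theorem \cite[Proposition 2.2]{ADM92}. If $\mu$ and $\lambda\ge0$ are Radon measures, then for every $x$ outside a $\lambda$-null set and \emph{every} bounded open convex $U\ni0$,
\begin{equation}\label{diff}
\lim_{r\to0}\frac{\mu(x+rU)}{\lambda(x+rU)}=\frac{d\mu}{d\lambda}(x).
\end{equation}

Given $x_0$, numbers $r_n,t_n>0$ and polynomials $\pi_n$ of degree at most $k-1$, define
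\[ T_nz(y):=\frac{z(x_0+r_ny)-\pi_n(y)}{t_nr_n^k},\qquad \xi_n:=r_n^{1-k}\nabla^{k-1}\pi_n . \]
Then
\begin{equation}\label{scal}
\nabla^kz(x_0+r_ny)=t_n\nabla^kT_nz(y),\qquad \nabla^{k-1}z(x_0+r_ny)=\xi_n+t_nr_n\nabla^{k-1}T_nz(y).
\end{equation}
If $\xi^+-\xi^-=b\otimes\nu^{\otimes(k-1)}$, the \emph{flat crease} with data $(\xi^+,\xi^-,\nu)$ is
\begin{equation}\label{crease}
w_0(y):=\frac{\xi^-(y,\dots,y)+b\,\big((y\cdot\nu)^+\big)^{k-1}}{(k-1)!}.
\end{equation}

\begin{lem}\label{blow}
Let $u\in BV^k(\Om)$ and let $\mu\ge0$ be a finite measure on $\Om$. For $\sigma$-almost every $x_0$ there are a unit cube $Q$, a larger concentric open cube $V\Supset Q$, numbers $r_n\to0$ and $t_n\ge1$, polynomials $\pi_n$, and $w_0\in BV^k(V)$ with the following properties. Here $Q_n:=x_0+r_nQ$ and $p_0:=p_u(x_0)$.
\begin{itemize}
\item[(i)] $(\mu+\sigma)(\partial Q_n)=0$, and $\sigma(Q_n)/(t_nr_n^N)$ tends to some $\theta>0$.
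\item[(ii)] $p_u(x_0+r_n\,\cdot)\to p_0$ in $W^{1,1}(V)$, and $T_nu\to w_0$ in $W^{k-1,1}(V)$.
\item[(iii)] $\sup_n|D^kT_nu|(V)<\infty$, and $\lim_{s\to1^-}\limsup_n|D^kT_nu|(Q\setminus sQ)=0$.
\end{itemize}
Moreover, the following cases occur almost everywhere with respect to $\Ln$, $|D^k_cu|$ and $\Hn|_J$, respectively.
\begin{itemize}
\item[(a)] $\theta=1$, $t_n=1$, $\xi_n\to\xi_0:=v(x_0)$, and $w_0$ is a polynomial with $\nabla^kw_0=H_0:=\nabla^ku(x_0)$.
\item[(c)] $\theta=1$, $t_n\to\infty$, $t_nr_n\to0$ and $\xi_n\to\xi_0:=v(x_0)$. If $H_0=b\otimes\nu^{\otimes k}$ is the polar of $D^ku$ at $x_0$, then $Q=Q_\nu$ and $w_0(y)=b\,\psi(y\cdot\nu)$, where $\psi^{(k)}$ restricts to a probability measure on $(-\frac12,\frac12)$.
\item[(j)] $\theta=|\xi^+-\xi^-|$ with $\xi^\pm:=v^\pm(x_0)$, $t_n=1/r_n$, $\xi_n=0$, $Q=Q_\nu$, and $w_0$ is the flat crease (\ref{crease}).
\end{itemize}
\end{lem}

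\begin{proof}
Since $p_u\in W^{1,1}$, $\Hn$-almost every $x_0$ is a Lebesgue point of $p_u$ with $\int_{B(x_0,r)}|\nabla p_u|=o(r^{N-1})$. This gives the first half of (ii).

In cases (a) and (j), take $V=2Q$ and any radii for which $\partial Q_n$ is null. In case (a) we may assume that $D^kT_nu\to H_0\Ln$ in total variation on $V$. Choose $\pi_n$ so that $\nabla^j(T_nu-w_0)$ has mean zero on $Q$ for $j\le k-1$, and use Poincar\'e's inequality. In case (j), the structure of the jump set \cite[Chapter 3]{AFP00} gives $v(x_0+r_n\,\cdot)\to\nabla^{k-1}w_0$ in $L^1(V)$ and $|D^kT_nu|\stackrel{*}{\rightharpoonup}\theta\Hn|_{\nu^\perp}$. Choose $\pi_n$ of degree at most $k-2$ in the same way.

In case (c) write $M(r):=|D^ku|(x_0+rQ)$. We may assume that $M(r)/r^N\to\infty$ and $M(r)/r^{N-1}\to0$ \cite[Proposition 3.92]{AFP00}. The first limit forces $M(\rho_n/2)\ge4^{-N}M(\rho_n)$ for some $\rho_n\to0$. Along a subsequence, the measures $|D^ku|(x_0+\rho_n\,\cdot)/M(\rho_n)$ converge weakly-$*$ in $Q$ to some $\lambda$. Choose $s\in(\frac12,1)$ such that $\lambda(\partial(sQ))=0$ and all the sets $\partial(x_0+s\rho_nQ)$ are $(\mu+\sigma)$-null. Put
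\[ r_n:=s\rho_n,\qquad V:=s^{-1}Q,\qquad t_n:=M(r_n)/r_n^N . \]
The measures $|D^kT_nu|$ have mass at most $4^N$ on $V$. They converge to a measure $\lambda'$ with $\lambda'(Q)=1$ and $\lambda'(\partial Q)=0$. This gives (iii), and (i) follows from (\ref{diff}).

Choose $\pi_n$ so that $\nabla^jT_nu$ has mean zero on $Q$ for $j\le k-1$. Then $\xi_n\to\xi_0$, and a subsequence of $T_nu$ converges to some $w_0$. By (\ref{diff}), $D^kT_nu(V)/|D^kT_nu|(V)$ tends to the unit vector $H_0$, so $D^kw_0=H_0\lambda'$. Hence $\nabla^{k-1}w_0$ depends only on $y\cdot\nu$, and $w_0=b\,\psi(y\cdot\nu)$ up to a polynomial of degree at most $k-1$. We absorb this polynomial into $\pi_n$, which changes $\xi_n$ by $O(t_nr_n)$.
\end{proof}

Throughout, $f:\Om\times P\times X_{k-1}\times X_k\to[0,\infty)$ is continuous and satisfies:
\begin{itemize}
\item[(H1)] Linear growth: $f(x,p,\xi,H)\le C_0(1+|H|)$.
\item[(H2)] Local modulus of continuity: for each compact $S\subset\Om\times P\times X_{k-1}$ there is a nondecreasing $\omega_S$ with $\omega_S(0^+)=0$ such that
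\[ |f(\zeta,H)-f(\zeta',H)|\le\omega_S(|\zeta-\zeta'|)(1+|H|)\quad\text{for }\zeta,\zeta'\in S,\ H\in X_k. \]
\end{itemize}
We call $f$ \emph{coercive} if $f\ge c|H|$ everywhere, for some $c>0$. The next two weaker conditions are needed only for $\cF^*$.
\begin{itemize}
\item[(H3)] For each $(x_0,p_0,\xi_0)$, either $f(x_0,p_0,\xi_0,\cdot)\equiv0$, or there is $c>0$ such that $f(x,p,\xi,H)\ge c|H|-1/c$ whenever $|x-x_0|$, $|p-p_0|$ and $|\xi-\xi_0|$ are less than $c$.
\item[(H4)] For each $(x_0,p_0)$, either $f(x_0,p_0,\cdot,\cdot)\equiv0$, or there is $c>0$ such that $f(x,p,\xi,H)\ge c|H|-1/c$ whenever $|x-x_0|$ and $|p-p_0|$ are less than $c$.
\end{itemize}
Clearly (H4) implies (H3). The partial coercivity of \cite{FM93}, namely $g|H|\le f\le Cg(1+|H|)$ with $g=g(x,p,\xi)\ge0$ continuous, implies (H3). It implies (H4) if $g$ does not depend on $\xi$.

For a continuous $h:X_k\to[0,\infty)$ of linear growth, set $h^\infty(H):=\limsup_{t\to\infty}h(tH)/t$ and
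\[ \cQ_kh(H):=\inf\Big\{\int_{(0,1)^N}h(H+\nabla^k\varphi)\,dy:\ \varphi\in C^\infty_c((0,1)^N)\Big\}. \]
We need three standard facts.
\begin{itemize}
\item[(E1)] If $Q$ is a unit cube and $\varphi\in W^{k,1}_{\rm loc}(\R^N)$ is $Q$-periodic, then $\int_Qh(H+\nabla^k\varphi)\ge\cQ_kh(H)$.
\item[(E2)] If $U$ is open and bounded and $\delta>0$, there is $\varphi\in C_c^\infty(U)$ with $\|\varphi\|_{W^{k-1,1}}\le\delta$ and $\int_Uh(H+\nabla^k\varphi)\le|U|\,\cQ_kh(H)+\delta$.
\item[(E3)] $\cQ_kh$ is convex along lines with direction in $\Lambda$. Hence $\cQ_kh(tH)/t\to(\cQ_kh)^\infty(H)$ for $H\in\Lambda$.
\end{itemize}
For (E1), reduce to smooth $\varphi$ by density and cut off $j^{-k}\varphi(jy)$. For (E2), fill most of $U$ with small cubes. Property (E3) is \cite[Proposition 3.4]{FM99}, applied to the operator that annihilates $k$th gradients.

These operations act on the last variable of $f$. The Cantor density is
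\begin{equation}\label{fc}
f^c:=\inf_{\eps>0}\,(\cQ_kf_\eps)^\infty,\qquad f_\eps:=f+\eps|H| .
\end{equation}
If $h\ge c|H|-1/c$, then $h+\eps|H|\le(1+\eps/c)h+\eps/c^2$. So $f^c=(\cQ_kf)^\infty$ at every $(x,p,\xi)$ where such a bound holds. The same identity holds if $\cQ_kf=f$, since then $\cQ_kf_\eps=f_\eps$. The function $\cQ_kf$ is upper semicontinuous, and so $f^c$ is Borel for $H\in\Lambda$.

Let $w_0$ be the flat crease. Denote by $\cA(\xi^+,\xi^-,\nu)$ the set of $W\in W^{k,1}_{\rm loc}(\R^N)$ such that $W-w_0$ vanishes for $|y\cdot\nu|\ge\frac12$ and is $1$-periodic along the edges of $Q_\nu$ orthogonal to $\nu$. The crease density is
\begin{equation}\label{K}
K(x,p,\xi^+,\xi^-,\nu):=\inf\,\liminf_{i\to\infty}\int_{Q_\nu}\frac1{\tau_i}f(x,p,\nabla^{k-1}W_i,\tau_i\nabla^kW_i)\,dy .
\end{equation}
The infimum is over all $\tau_i\to\infty$ and all $W_i\in\cA(\xi^+,\xi^-,\nu)$ with $\sup_i\|\nabla^kW_i\|_{L^1(Q_\nu)}<\infty$. When $f$ has a recession limit, this is a single cell problem for $f^\infty$ (Lemma \ref{Kprop}).

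\begin{lem}\label{glue}
Let $Q$ be a unit cube, let $\{w_n\}$ be bounded in $W^{k,1}(Q)$, and let $z_n\in BV^k(Q)$. Assume that $w_n-z_n\to0$ in $W^{k-1,1}(Q)$ and $\lim_{s\to1^-}\limsup_n|D^kz_n|(Q\setminus sQ)=0$. Then there are $s_n\to1^-$ and $\zeta_n\in C_c^\infty(Q)$, with $\zeta_n=1$ on $s_nQ$, such that $w_n^\circ:=\zeta_nw_n+(1-\zeta_n)z_n$ satisfies $|D^kw_n^\circ|(Q\setminus s_nQ)\to0$.
\end{lem}

\begin{proof}
Fix $s<1$ and divide $Q\setminus sQ$ into $L$ concentric layers. One of them, $s''Q\setminus s'Q$, carries at most $C/L$ of the integral of $|\nabla^kw_n|$. With a cut-off across that layer,
\[ |D^kw_n^\circ|(Q\setminus s'Q)\le C/L+|D^kz_n|(Q\setminus sQ)+C_{s,L}\|w_n-z_n\|_{W^{k-1,1}} . \]
Let $s\to1$ and $L\to\infty$ slowly with $n$.
\end{proof}

Finally, the $(N-1)$-dimensional Hausdorff content of $E\subset\R^N$ is
\[ \cC(E):=\inf\Big\{\sum_i\ell_i^{N-1}:\ E\text{ is covered by cubes of sides }\ell_i\Big\}. \]
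Using balls or dyadic cubes changes it by a bounded factor, and $|E|\le\cC(E)^{N/(N-1)}$. Let $Mg(x)$ be the supremum of $(|g|)_B$ over open balls $B\ni x$. We use the following theorem of Adams \cite{Ad88}; see \cite{BKK15} for its use in $W^{k,1}$.

\begin{thm}\label{adams}
For every $g\in W^{1,1}(\R^N)$, $\ \int_0^\infty\cC(\{Mg>s\})\,ds\le C_N\|\nabla g\|_{L^1}$.
\end{thm}

Functions on a cube can be extended to $\R^N$ \cite{S70}. So for $g\in W^{1,1}(Q)$ and $s>0$ there is an open set $E$ with
\begin{equation}\label{weak}
|g|\le s\ \text{ a.e. in }Q\setminus E,\qquad \cC(E)\le C\|g\|_{W^{1,1}(Q)}/s .
\end{equation}

\section{Excision Result}

Cutting off a function $w$ on a cube of side $\ell$ produces an error of order $\ell^{-1}\int|\nabla^{k-1}w|$. For an arbitrary efficient cover of a small set, these errors need not have a small sum. We first find a cover for which they do. Dyadic cubes are half-open, and $2D$ is the concentric open cube with twice the side of $D$.

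\begin{lem}\label{cover}
For every $\eta\in(0,1)$ there is $\kappa(\eta)\in(0,\eta)$ with the following property. If $g\in W^{1,1}(\R^N)$, $\|\nabla g\|_{L^1}\le1$ and $\cC(E)\le\kappa(\eta)$, then $E$ is covered by disjoint dyadic cubes $D_i$, of sides $\ell_i$, such that
\[ \sum_i\ell_i^{N-1}\le\eta,\qquad \sum_i\frac1{\ell_i}\int_{2D_i}|g|\,dx\le\eta . \]
\end{lem}

\begin{proof}
Let $S$ be large and $\kappa:=1/(S\log S)$. By Theorem \ref{adams} there is $s\in[1,S]$ with $s\,\cC(\{Mg>s\})\le C/\log S$. Hence $E\cup\{Mg>s\}$ is covered by dyadic cubes $R_j$, of sides $\rho_j$, with
\[ \sum_j\rho_j^{N-1}\le\frac{C}{s\log S}. \]
Their union $O$ has finite measure. Let $D_i$ be the maximal dyadic cubes contained in $O$. Each $D_i$ is the union of the $R_j$ it contains, so $\ell_i^N\le\ell_i\sum_{R_j\subset D_i}\rho_j^{N-1}$. Thus $\sum_i\ell_i^{N-1}\le C/(s\log S)$.

The parent of $D_i$ contains a point where $Mg\le s$, so $\int_{2D_i}|g|\le Cs\,\ell_i^N$. Both sums in the statement are therefore at most $C/\log S$.
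\end{proof}

\begin{thm}\label{excision}
Let $Q$ be a unit cube, let $\{w_n\}$ be bounded in $W^{k,1}(Q)$, and let $E_n$ be Borel sets with $\cC(E_n)\to0$. Then there are $\tilde w_n\in W^{k,1}(Q)$ and Borel sets $A_n\subset Q$ containing $E_n\cap Q$ such that $\tilde w_n=w_n$ on $Q\setminus A_n$ and
\[ |A_n|+\|\tilde w_n-w_n\|_{W^{k-1,1}(Q)}+\int_{A_n}|\nabla^k\tilde w_n|\,dy\longrightarrow0 . \]
\end{thm}

\begin{proof}
After extension and normalization, we deal with $w\in W^{k,1}(\R^N)$ such that $\|\nabla^kw\|_{L^1}\le1$. Put $g:=\nabla^{k-1}w$.

\underline{Step 1: One cut}. Let $\cC(E)\le\kappa(\eta)$, and list the cubes of Lemma \ref{cover} in order of nonincreasing size. Choose $\chi_i\in C_c^\infty(2D_i;[0,1])$ with $\chi_i=1$ on $D_i$ and $|\nabla^l\chi_i|\le C\ell_i^{-l}$ for $l\le k$. Set
\[ \psi_i:=\chi_i\prod_{j<i}(1-\chi_j),\qquad \phi:=\prod_j(1-\chi_j)=1-\sum_i\psi_i,\qquad A:=\bigcup_i2D_i . \]
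A point lies in at most $3^N$ of the cubes $2D_j$ of any one size. By the Leibniz rule and the ordering of the cubes,
\[ |\nabla^l\psi_i|\le C\Big(\sum_{j\le i}\ell_j^{-1}\mathbf 1_{2D_j}\Big)^l\le C\ell_i^{-l},\qquad 1\le l\le k . \]
Poincar\'e's inequality gives polynomials $P_i$ of degree at most $k-2$ with
\[ \int_{2D_i}|\nabla^j(w-P_i)|\le C\ell_i^{k-1-j}\int_{2D_i}|g|,\qquad 0\le j\le k-1 . \]
Since $\ell_i\le1$, the functions $b_i:=\psi_i(P_i-w)$ satisfy
\[ \|b_i\|_{W^{k-1,1}}+\|\nabla^kb_i+\psi_i\nabla^kw\|_{L^1}\le\frac C{\ell_i}\int_{2D_i}|g| . \]
So $\tilde w:=w+\sum_ib_i$ converges absolutely in $W^{k,1}$, and
\begin{equation}\label{onecut}
\|\tilde w-w\|_{W^{k-1,1}}+\|\nabla^k\tilde w-\phi\nabla^kw\|_{L^1}\le C\eta .
\end{equation}
Moreover $\tilde w=w$ outside $A$, $\ 0\le\phi\le1$, $\ \phi=0$ on $E\subset A$, and $\cC(A)\le2^{N-1}\eta$.

\underline{Step 2: Slicing}. Fix $L\ge2$. Put $\eta_L:=1/L$ and $\eta_{j-1}:=2^{1-N}\kappa(\eta_j)$ for $j=L,\dots,2$. Let $E^0$ be a Borel set with $\cC(E^0)\le\kappa(\eta_1)$. For $j=1,\dots,L$, apply Step 1 to $w$, $E^{j-1}$ and $\eta_j$, and call the resulting function and set $\tilde w^j$ and $E^j$. This is possible because $\cC(E^{j-1})\le\kappa(\eta_j)$ at each stage.

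The sets $E^j$ increase, so $\int_{E^j\setminus E^{j-1}}|\nabla^kw|\le1/L$ for some $j$. For this $j$, (\ref{onecut}) gives
\[ |E^j|+\|\tilde w^j-w\|_{W^{k-1,1}}+\int_{E^j}|\nabla^k\tilde w^j|\le C/L . \]
The threshold $\kappa(\eta_1)$ does not depend on $w$. We may therefore apply this to $w_n$ and $E_n$ with $L=L_n\to\infty$.
\end{proof}

The next result is needed only for $\cF^*$. Its proof uses the following consequence of compactness in a finite dimensional space. If $\pi$ is a polynomial of degree less than $k$, $B$ is a ball of radius $r$ (or a cube of side $r$), and $G\subset B$ has $|G|\ge|B|/2$, then
\begin{equation}\label{poly}
\sum_jr^j\sup_B|\nabla^j\pi|\le C(|\pi|)_G .
\end{equation}

\begin{thm}\label{filling}
Let $Q\Subset V$ be open cubes. There are $C,\delta>0$ with the following property. If $w\in W^{k,1}(V)$, $q\ge0$ and $\|q\|_{W^{1,1}(V)}\le\delta$, then there are $\hat w\in W^{k,1}(Q)$ and an open set $O$ such that
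\[ \hat w=w\text{ a.e. in }Q\setminus O,\qquad \cC(O)\le C\|q\|_{W^{1,1}(V)},\qquad \int_Q|\nabla^k\hat w|\le C\int_{V\cap\{q<1\}}|\nabla^kw| . \]
\end{thm}

\begin{proof}
Extend $q$ to a nonnegative function on $\R^N$ with comparable norm. Put $g:=|\nabla^kw|\,\mathbf 1_{V\cap\{q<1\}}$.

\underline{Step 1: A Whitney cover}. Let $\tau>0$ be a small dimensional constant. Let $O$ be the union of the open balls $B$, of radius $r_B$, for which $(q)_B>\tau$ or $r_B(|\nabla q|)_B>\tau$. Theorem \ref{adams} for the first kind of ball, and the $5r$-covering lemma for the second, give the bound on $\cC(O)$. In particular ${\rm dist}(\cdot,\R^N\setminus O)$ is uniformly small when $\delta$ is small.

For small $\rho>0$ let $r(x):=\frac1{20}\max\{\rho,{\rm dist}(x,\R^N\setminus O)\}$. Choose a maximal disjoint family of balls $B(x_i,r_i/4)$ with $r_i=r(x_i)$. Put $B_i':=B(x_i,r_i)$ and $B_i:=B(x_i,4r_i)$. Since $r$ is $\frac1{20}$-Lipschitz:
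\begin{itemize}
\item the balls $B_i$ have bounded overlap;
\item there is a partition of unity $\varphi_i\in C_c^\infty(B_i')$ with $|\nabla^l\varphi_i|\le Cr_i^{-l}$ for $l\le k$;
\item if $B_i'$ meets $B_j'$, then $r_j\le2r_i$ and $B_i'\subset B_j$.
\end{itemize}
We keep the indices for which $B_i'$ meets $Q$; for these, $B_i\subset V$. The ball $B(x_i,40r_i)$ is not contained in $O$, so
\begin{equation}\label{goodball}
(q+r_i|\nabla q|)_{B_i}\le C\tau .
\end{equation}

\underline{Step 2: Polynomials that ignore $\{q\ge1\}$}. For $\phi\ge0$ write $I\phi(y,z):=\int_0^1\phi(y+s(z-y))\,ds$. A change of variables gives
\begin{equation}\label{segments}
(I\phi)_{B_i\times B_i}\le2^N(\phi)_{B_i} .
\end{equation}
By mollification and (\ref{segments}), for almost every pair $(y,z)$ the fundamental theorem of calculus for $q$ and Taylor's formula for $w$ hold on the segment $[y,z]$. If in addition
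\begin{equation}\label{goodseg}
q(y)+|z-y|\,I|\nabla q|(y,z)<1,
\end{equation}
then $q<1$, and hence $|\nabla^kw|=g$, almost everywhere on that segment.

By (\ref{goodball}), (\ref{segments}) and Chebyshev's inequality, we can fix $y\in B_i$ with two properties. First, $(Ig(y,\cdot))_{B_i}\le C(g)_{B_i}$. Second, the set $G_i$ of those $z\in B_i$ for which the two formulas and (\ref{goodseg}) hold satisfies $|B_i\setminus G_i|\le C\tau|B_i|$. If $P_i$ is the Taylor polynomial of $w$ at $y$ of degree $k-1$, then
\begin{equation}\label{taylor}
\int_{G_i}|w-P_i|\le Cr_i^k\int_{B_i}g .
\end{equation}
Fix $\tau$ so small that $G_i$ fills half of $B_i$, and that $G_i\cap G_j$ fills half of $B_i'$ whenever $B_i'$ meets $B_j'$. For such $i,j$, (\ref{poly}) and (\ref{taylor}) give
\begin{equation}\label{neigh}
\sup_{B_i'}|\nabla^l(P_i-P_j)|\le Cr_i^{k-l}\big((g)_{B_i}+(g)_{B_j}\big).
\end{equation}
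Comparing $P_i$, on $G_i$, with the polynomial given by Poincar\'e's inequality on $B_i$, we also get
\begin{equation}\label{crude}
\int_{B_i}|w-P_i|\le Cr_i^k\int_{B_i}|\nabla^kw| .
\end{equation}

\underline{Step 3: Conclusion}. Let $w_\rho:=\sum_i\varphi_iP_i$ in $Q$. On $B_i'\cap Q$ we have $w_\rho=P_i+\sum_j\varphi_j(P_j-P_i)$, so (\ref{neigh}) yields
\[ |\nabla^kw_\rho|\le C\sum_j(g)_{B_j}\mathbf 1_{B_j} . \]
By bounded overlap, $\|\nabla^kw_\rho\|_{L^1}\le C\|g\|_{L^1}$. By Jensen's inequality and the criterion of de la Vall\'ee Poussin, the family $\{\nabla^kw_\rho\}$ is equi-integrable. By (\ref{crude}), $\{w_\rho\}$ is bounded in $L^1(Q)$. A ball $B_i'$ not contained in $O$ has $r_i\le\rho$, so (\ref{crude}) also shows that $w_\rho\to w$ in $L^1(Q\setminus O)$ as $\rho\to0$. Any weak limit point $\hat w$ of $w_\rho$ in $W^{k,1}(Q)$ has the required properties.
\end{proof}

\section{Main Result}

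Recall that $\cG$ is defined by (\ref{G}), (\ref{fc}) and (\ref{K}).

\begin{thm}\label{main}
If $f$ satisfies (H1) and (H2), then $\cF[u]=\cG[u]$ for every $u\in BV^k(\Om)$.
\end{thm}

\begin{thm}\label{main2}
Let $f$ satisfy (H1) and (H2). If (H4) holds, then $\cF^*[u]=\cG[u]$ for every $u\in BV^k(\Om)$. If only (H3) holds, the same is true for every $u\in BV^k(\Om)$ with $\Hn(J)=0$.
\end{thm}

We first compare the energy near a point with a frozen energy. Fix $u$ and a blow-up at $x_0$ as in Lemma \ref{blow}. For $w$ defined on $Q$ or $V$, let $z:=T_n^{-1}w$ and
\begin{gather*}
p_n[w]:=p_z(x_0+r_n\,\cdot),\qquad v_n[w]:=\xi_n+t_nr_n\nabla^{k-1}w,\\
e_n[w](y):=t_n^{-1}f\big(x_0+r_ny,\,p_n[w],\,v_n[w],\,t_n\nabla^kw\big).
\end{gather*}
By (\ref{scal}), the energy of $z$ on $Q_n$ is $t_nr_n^N\int_Qe_n[w]$. The frozen integrand $h$, the frozen density $\bar e_n$ and the target value $\Gamma$ are as follows.
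\[
\begin{array}{llll}
\text{(a)}& h:=f(x_0,p_0,\xi_0,\cdot),&\bar e_n[w]:=h(\nabla^kw),&\Gamma:=\cQ_kh(H_0);\\[2pt]
\text{(c)}& h:=f(x_0,p_0,\xi_0,\cdot),&\bar e_n[w]:=t_n^{-1}h(t_n\nabla^kw),&\Gamma:=(\cQ_kh)^\infty(H_0);\\[2pt]
\text{(j)}& h:=f(x_0,p_0,\cdot,\cdot),&\bar e_n[w]:=t_n^{-1}h(\nabla^{k-1}w,t_n\nabla^kw),&\Gamma:=K(x_0,p_0,\xi^+,\xi^-,\nu).
\end{array}
\]
Both densities depend pointwise on the derivatives of $w$, and
\begin{equation}\label{growth}
0\le e_n[w],\ \bar e_n[w]\le C_0(1+|\nabla^kw|).
\end{equation}
The nonzero components of $p_n[w]-p_u(x_0+r_n\,\cdot)$ are $t_nr_n^{k-j}\nabla^j(w-T_nu)$ with $j\le k-2$, and $t_nr_n^2\to0$. Hence, on $Q$ or on $V$,
\begin{equation}\label{slow}
\sup_n\|w_n\|_{W^{k-1,1}}<\infty\quad\Longrightarrow\quad p_n[w_n]\to p_0\ \text{ in }W^{1,1}.
\end{equation}

\begin{lem}\label{freeze}
If $\{w_n\}$ is bounded in $W^{k,1}(Q)$, there are open sets $E_n$ with $\cC(E_n)\to0$ and
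\[ \int_{Q\setminus E_n}\big|e_n[w_n]-\bar e_n[w_n]\big|\,dy\to0 . \]
\end{lem}

\begin{proof}
In cases (a) and (c) we have $t_nr_n\to0$, so $q_n:=|p_n[w_n]-p_0|+|v_n[w_n]-\xi_0|$ tends to $0$ in $W^{1,1}(Q)$. By (\ref{weak}) there are $\alpha_n\to0$ such that $q_n\le\alpha_n$ outside open sets of vanishing content. Now apply (H2).

In case (j), do the same with $q_n:=|p_n[w_n]-p_0|$. Let $S_0$ be a compact neighborhood of $(x_0,p_0)$. Choose $R_n\to\infty$ so slowly that $\omega_{S_n}(Nr_n+\alpha_n)\to0$, where $S_n:=S_0\times\{|\xi|\le R_n\}$. By (\ref{weak}) we also have $|\nabla^{k-1}w_n|\le R_n$ outside open sets of vanishing content, and (H2) applies again.
\end{proof}

The next lemma involves only $h$, $w_0$ and $t_n$. In case (j) it holds for every flat crease and every sequence $t_n\to\infty$.

\begin{lem}\label{cell}
Call $\{w_n\}$ admissible if it is bounded in $W^{k,1}(Q)$ and tends to $w_0$ in $W^{k-1,1}(Q)$.
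\begin{itemize}
\item[(i)] Every admissible sequence satisfies $\liminf_n\int_Q\bar e_n[w_n]\ge\Gamma$.
\item[(ii)] If $f$ is coercive, some admissible sequence satisfies $\limsup_n\int_Q\bar e_n[w_n]\le\Gamma$.
\end{itemize}
\end{lem}

\begin{proof}
We define reference functions $z_n$. In case (a), $z_n:=w_0$. In case (c), $z_n(y):=b\,\psi_n(y\cdot\nu)$. Here $\beta_n:=\psi_n^{(k)}$ is the step function obtained by averaging $\psi^{(k)}$ on $n$ equal half-open subintervals of $(-\frac12,\frac12)$, and the constants of integration are chosen so that $\psi_n\to\psi$ in $W^{k-1,1}$. In case (j), multiply the second term of (\ref{crease}) by $\chi(n\,y\cdot\nu)$, where $\chi$ is smooth, $\chi=0$ on $(-\infty,\frac14]$ and $\chi=1$ on $[\frac12,\infty)$. Then $z_n\in\cA(\xi^+,\xi^-,\nu)$, and $z_1$ shows that
\begin{equation}\label{Kbound}
K\le C|\xi^+-\xi^-| .
\end{equation}
In all cases $\{z_n\}$ is admissible and $\lim_{s\to1^-}\limsup_n\int_{Q\setminus sQ}|\nabla^kz_n|=0$.

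\underline{Proof of (i)}. By Lemma \ref{glue} and (\ref{growth}), it suffices to treat bounded sequences for which $w_n-z_n$ has compact support in $Q$. Case (a) follows from (E1).

In case (c), $\beta_n-1$ has mean zero, so it is the $k$th derivative of a $1$-periodic function. Hence $\nabla^kw_n=H_0+\nabla^k\varphi_n$ in $Q$, with $\varphi_n\in W^{k,1}_{\rm loc}$ periodic. By (E1) and (E3),
\[ \int_Q\bar e_n[w_n]\ge t_n^{-1}\cQ_kh(t_nH_0)\to\Gamma . \]

In case (j), extend $w_n-z_n$ periodically along $\nu^\perp$, and by zero for $|y\cdot\nu|\ge\frac12$. Then $w_n\in\cA(\xi^+,\xi^-,\nu)$, and (\ref{K}) applies.

\underline{Proof of (ii)}. Boundedness in $W^{k,1}$ will follow from coercivity. Case (a) is (E2).

In case (c), fix $j$. The function $\nabla^kz_j$ takes a constant value $\beta_{j,l}H_0$ on each of $j$ slabs $U_l$, where $\beta_{j,l}\ge0$ and $\sum_l|U_l|\beta_{j,l}=1$. Applying (E2) on each slab gives $w_{n,j}$ with $\|w_{n,j}-z_j\|_{W^{k-1,1}}\le1/n$ and
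\[ \int_Q\bar e_n[w_{n,j}]\le\sum_l|U_l|\,t_n^{-1}\cQ_kh(t_n\beta_{j,l}H_0)+\frac1n . \]
The right side tends to $\Gamma$ as $n\to\infty$. Let $j\to\infty$ slowly with $n$.

In case (j), let $W\in\cA(\xi^+,\xi^-,\nu)$, $0<\rho<1$ and $W^\rho:=\rho^{k-1}W(\cdot/\rho)$. By homogeneity, $W^\rho=w_0$ for $|y\cdot\nu|\ge\rho/2$. Let $Q'$ be any unit cube. Counting the period cells that meet $Q'$ gives, for $t=\rho\tau$,
\begin{multline}\label{tile}
\int_{Q'}\frac1t\,h(\nabla^{k-1}W^\rho,t\nabla^kW^\rho)\\
\le(1+C\rho)\,\Hn(Q'\cap\nu^\perp)\int_{Q_\nu}\frac1\tau\,h(\nabla^{k-1}W,\tau\nabla^kW)+\frac{C_0}t .
\end{multline}
In the same way, and using Poincar\'e's inequality in the direction $\nu$,
\begin{equation}\label{tile2}
\|\nabla^kW^\rho\|_{L^1(Q')}+\rho^{-1}\|W^\rho-w_0\|_{W^{k-1,1}(Q')}\le C\big(\|\nabla^kW\|_{L^1(Q_\nu)}+|\xi^+-\xi^-|\big).
\end{equation}
These two estimates do not use coercivity. Choose $\tau_i\to\infty$ and $W_i$ for which the integrals in (\ref{K}) tend to $\Gamma$. Choose $i(n)\to\infty$ so that $\rho_n:=t_n/\tau_{i(n)}\to0$, and take $w_n:=W_{i(n)}^{\rho_n}$.
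\end{proof}

\begin{lem}\label{Kprop}
\begin{itemize}
\item[(i)] If $f$ is coercive, then $K$ is lower semicontinuous.
\item[(ii)] Fix $(x,p)$, and suppose that $t^{-1}f(x,p,\xi,tH)\to f^\infty(x,p,\xi,H)$ locally uniformly in $(\xi,H)$ as $t\to\infty$. Then
\[ K(x,p,\xi^+,\xi^-,\nu)=\inf_{W\in\cA(\xi^+,\xi^-,\nu)}\int_{Q_\nu}f^\infty(x,p,\nabla^{k-1}W,\nabla^kW)\,dy . \]
\end{itemize}
\end{lem}

\begin{proof}
(i) Let $(x_n,p_n,\xi_n^\pm,\nu_n)\to(x,p,\xi^\pm,\nu)$, and let $K_n$ be the corresponding values of $K$. Choose $\tau_n\ge n^2$ and $W_n$ whose integral in (\ref{K}) is at most $K_n+1/n$. Put $w_n:=W_n^{1/n}$ and $t_n:=\tau_n/n$. By (\ref{Kbound})--(\ref{tile2}) and coercivity, $\{w_n\}$ is admissible for the limit data, and
\[ \int_{Q_\nu}t_n^{-1}f(x_n,p_n,\nabla^{k-1}w_n,t_n\nabla^kw_n)\le K_n+o(1). \]
Let $R_n\to\infty$ slowly. By (\ref{weak}) and Theorem \ref{excision} we can excise $\{|\nabla^{k-1}w_n|>R_n\}$. Then (H1) and (H2) allow us to replace $(x_n,p_n)$ by $(x,p)$ at a cost $o(1)$. Lemma \ref{cell}(i) gives $K\le\liminf_nK_n$.

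(ii) Constant sequences and dominated convergence give ``$\le$''. Conversely, take a competitor in (\ref{K}), with lower limit $\ell$. By (\ref{tile}) and (\ref{tile2}) there are $t_n\to\infty$ and an admissible sequence with $\limsup_n\int_{Q_\nu}\bar e_n[w_n]\le\ell$. Since $f^\infty$ is positively homogeneous in $H$, the hypothesis gives
\[ |t_n^{-1}f(x,p,\xi,t_nH)-f^\infty(x,p,\xi,H)|\le o(1)(1+|H|) \]
for all $H$ and all $|\xi|\le R_n$, provided $R_n\to\infty$ slowly. Excise $\{|\nabla^{k-1}w_n|>R_n\}$, and glue to $z_n$ as in the proof of Lemma \ref{cell}(i). This produces elements of $\cA(\xi^+,\xi^-,\nu)$ whose $f^\infty$-energy is at most $\ell+o(1)$.
\end{proof}

\begin{lem}\label{reduce}
Let $\cF_\eps$, $\cG_\eps$ and $K_\eps$ correspond to $f_\eps=f+\eps|H|$. Then $K$ is Borel, and $\cF_\eps[u]\downarrow\cF[u]$ and $\cG_\eps[u]\downarrow\cG[u]$ as $\eps\downarrow0$.
\end{lem}

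\begin{proof}
Along a fixed bounded sequence, or for a fixed test function, the added term is $O(\eps)$. Hence $\cF_\eps\downarrow\cF$, $K_\eps\downarrow K$ and $\cQ_kf_\eps\downarrow\cQ_kf$. In particular $K$ is Borel, by Lemma \ref{Kprop}(i). Also $(f_\eps)^c=(\cQ_kf_\eps)^\infty\downarrow f^c$. Dominated convergence applies by (H1) and (\ref{Kbound}).
\end{proof}

We can now write $\cG[u]=\int_\Om\gamma\,d\sigma$, with $\gamma\in L^1(\sigma)$ read off from (\ref{G}). Under (H3) we have $f^c=(\cQ_kf)^\infty$, and so
\begin{equation}\label{gamma}
\theta\,\gamma(x_0)=\Gamma\quad\text{for $\sigma$-almost every }x_0 .
\end{equation}

\begin{thm}\label{upper}
If $f$ is coercive, then $\cF[u]\le\cG[u]$ for all $u\in BV^k(\Om)$.
\end{thm}

\begin{proof}
For $z\in BV^k$ and a Borel set $U$ put
\[ \overline F[z;U]:=\int_Uf(x,p_z,\nabla^{k-1}z,\nabla^kz)\,dx+C_0|D^k_sz|(U). \]

\underline{Step 1: Smoothing}. Let $z\in BV^k(\Om)$. Mollification with a partition of unity, as in \cite[Theorem 3.9]{AFP00}, gives $z_i\in W^{k,1}(\Om)$ such that $z_i\to z$ in $W^{k-1,1}$, $\nabla^kz_i\to\nabla^kz$ in measure, and $\|\nabla^kz_i\|_{L^1}\to|D^kz|(\Om)$. Fatou's lemma for the integrand $C_0(1+|H|)-f\ge0$ yields
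\begin{equation}\label{smooth}
\limsup_iF[z_i]\le\overline F[z;\Om].
\end{equation}

\underline{Step 2: Local competitors}. Take a blow-up at $x_0$ and the sequence $w_n$ of Lemma \ref{cell}(ii). Apply Theorem \ref{excision} with the sets of Lemma \ref{freeze}. Outside $A_n$ nothing has changed, and on $A_n$ we use (\ref{growth}). Thus
\[ \int_Qe_n[\tilde w_n]\le\int_Q\bar e_n[w_n]+o(1)\le\Gamma+o(1). \]
By Lemma \ref{blow}, we can glue $\tilde w_n$ to $T_nu$ with Lemma \ref{glue}. Call the result $w_n^\circ$. Then $T_n^{-1}w_n^\circ$ equals $u$ near $\partial Q_n$, and
\[ \overline F[T_n^{-1}w_n^\circ;Q_n]\le t_nr_n^N(\Gamma+o(1))=\int_{Q_n}\gamma\,d\sigma+o(\sigma(Q_n)). \]
The last equality holds for $\sigma$-almost every $x_0$, by (\ref{gamma}) and (\ref{diff}).

\underline{Step 3: Covering}. Fix $\delta\in(0,1)$. Consider the cubes $Q_n\Subset\Om$ of Step 2 with side less than $\delta$ and with error term at most $\delta\sigma(Q_n)$. Their closures form a fine cover of $\sigma$-almost all of $\Om$ by centered cubes, and their boundaries are $\sigma$-null. By Morse's covering theorem \cite[Section 1.2]{FL07}, a countable disjoint subfamily covers $\sigma$-almost all of $\Om$.

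Replace $u$ by the local competitors on a large finite part of this subfamily. Since $\overline F[u;\cdot]\ll\sigma$, we obtain $u_\delta\in BV^k(\Om)$ with
\[ \overline F[u_\delta;\Om]\le\cG[u]+\delta\sigma(\Om)+\delta . \]
By coercivity, $|D^ku_\delta|(\Om)$ is bounded independently of $\delta$. On each cube $u_\delta-u$ has compact support, so Poincar\'e's inequality gives $\|u_\delta-u\|_{W^{k-1,1}}\le C\delta$. Now apply (\ref{smooth}) to $u_\delta$ and take a diagonal sequence as $\delta\to0$. By coercivity it is bounded in $W^{k,1}$.
\end{proof}

\begin{thm}\label{lower}
Under either set of assumptions in Theorem \ref{main2}, $\cG[u]\le\cF^*[u]$.
\end{thm}

\begin{proof}
Let $u_i\to u$ in $W^{k-1,1}_{\rm loc}$, with $F[u_i]$ converging to a finite limit. Along a subsequence, the energy densities of $u_i$ converge weakly-$*$ to a measure $\mu\ge0$ with $\mu(\Om)\le\lim_iF[u_i]$. By (\ref{gamma}), it suffices to prove that
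\begin{equation}\label{goal}
\theta\,\frac{d\mu}{d\sigma}(x_0)\ge\Gamma\quad\text{for $\sigma$-almost every }x_0 .
\end{equation}

\underline{Step 1: Blow-up}. Take the blow-up of Lemma \ref{blow} at a point where (\ref{diff}) holds for $\mu$ and $\sigma$, with a finite limit. By Lemma \ref{blow}(iii), $\sigma(x_0+r_nV)\le Ct_nr_n^N$. After shrinking $V$ slightly, we therefore have $\mu(x_0+r_n\overline V)\le Ct_nr_n^N$. Since $\mu(\partial Q_n)=0$, we can choose $i(n)$ so large that $w_n:=T_nu_{i(n)}$ satisfies
\begin{equation}\label{diag}
w_n\to w_0\text{ in }W^{k-1,1}(V),\qquad \sup_n\int_Ve_n[w_n]<\infty,\qquad \int_Qe_n[w_n]\to\theta\,\frac{d\mu}{d\sigma}(x_0).
\end{equation}
We use (H3) in cases (a) and (c), and (H4) in case (j). If the first alternative holds, then $\Gamma=0$ and we are done. Assume that the second holds, with constant $c$.

\underline{Step 2: Reduction to a bounded sequence}. In cases (a) and (c) put
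\[ q_n:=\min\big\{1,\ c^{-1}\big(|p_n[w_n]-p_0|+|v_n[w_n]-\xi_0|\big)\big\}. \]
In case (j) omit the term containing $v_n$. For large $n$ we have $c|\nabla^kw_n|\le e_n[w_n]+1/c$ on $\{q_n<1\}$. Hence
\[ \sup_n\int_{V\cap\{q_n<1\}}|\nabla^kw_n|<\infty . \]
In cases (a) and (c) we have $t_nr_n\to0$ and
\[ c|\nabla q_n|\le|\nabla p_n[w_n]|+t_nr_n|\nabla^kw_n|\,\mathbf 1_{\{q_n<1\}} . \]
In case (j) the last term is absent. By (\ref{slow}), $q_n\to0$ in $W^{1,1}(V)$ in all cases.

Theorem \ref{filling} gives $\hat w_n$ and $O_n$ such that $\cC(O_n)\to0$, $\hat w_n=w_n$ on $Q\setminus O_n$, and $\nabla^k\hat w_n$ is bounded in $L^1(Q)$. By Poincar\'e's inequality, and by (\ref{poly}) with $G=Q\setminus O_n$, the sequence $\{\hat w_n\}$ is bounded in $W^{k,1}(Q)$. It converges to $w_0$ in measure, and hence in $W^{k-1,1}(Q)$.

\underline{Step 3: Excision}. Let $E_n$ be the sets given by Lemma \ref{freeze} for $\hat w_n$. Apply Theorem \ref{excision} to $\hat w_n$ and $E_n\cup O_n$. The resulting sequence $\tilde w_n$ is admissible, and $\tilde w_n=\hat w_n=w_n$ on $Q\setminus A_n$. Therefore
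\[ \int_Q\bar e_n[\tilde w_n]\le\int_{Q\setminus A_n}e_n[w_n]+o(1)+C_0\int_{A_n}(1+|\nabla^k\tilde w_n|)\le\int_Qe_n[w_n]+o(1). \]
Lemma \ref{cell}(i) and (\ref{diag}) now give (\ref{goal}).
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{main2}]
By Rellich's theorem, $\cF^*\le\cF$. The integrand $f_\eps$ satisfies (H1), (H2) and (H4), and is coercive. So Theorems \ref{upper} and \ref{lower} give $\cF_\eps=\cG_\eps$, and Lemma \ref{reduce} gives $\cF=\cG$. Under the assumptions of Theorem \ref{main2} we then have $\cG[u]\le\cF^*[u]\le\cF[u]=\cG[u]$.
\end{proof}

\begin{rem}
Suppose that $f$ does not depend on $\xi$. Up to a polynomial, a flat crease has the form in case (c), with $\psi^{(k)}=\delta_0$. Lemma \ref{cell} then computes the same quantity in cases (c) and (j). Applying this to $f_\eps$ and letting $\eps\to0$ gives $K=f^c(x,p,(\xi^+-\xi^-)\otimes\nu)$. The two singular terms in (\ref{G}) merge, and for coercive or $2$-quasiconvex $f(x,H)$ we recover the formula of \cite{H18}.
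\end{rem}

\begin{rem}\label{ex1}
In general $f^c$ cannot be replaced by $(\cQ_kf)^\infty$. Let $k=d=2$, write $H=(H^1,H^2)$ for the Hessians of the two components, and set
\[ f(H):=\big(|H^2|-|H^1|^{1/2}\big)^+ . \]
For $R=e_1\otimes\nu\otimes\nu$ and large $t$ we have $f(H\pm tR)=0$. So $\cQ_2f\equiv0$ by (E3). On the other hand, for every open $U\subset\Om$,
\[ F[u_n]\ge\int_U|\nabla^2u_n^2|\,dx-|U|^{1/2}\|\nabla^2u_n^1\|_{L^1}^{1/2} . \]
Taking $U$ of small measure and carrying $D^2_su^2$, we find $\cF[u]\ge|D^2_su^2|(\Om)$. Thus \cite[Theorem 4.1]{H18} does not hold as stated for this integrand.
\end{rem}

\begin{rem}
Theorem \ref{main2} fails without some coercivity, even for convex integrands and smooth $u$. Let $k=2$ and $d=1$, let $\Om$ be the unit ball, and set
\[ f(\xi,H):=(1-|\xi|)^+\,|{\rm tr}\,H|,\qquad u(x):=\frac{|x|^2}{2N}. \]
Then $\cG[u]=F[u]>0$. Let $B_{n,r}$ be the union of the balls of radius $r<1/(2n)$ centered on $n^{-1}\mathbb Z^N$. Let $\varphi_{n,r}$ be the $1/n$-periodic solution with mean zero of
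\[ \Delta\varphi_{n,r}=m\,\mathbf 1_{B_{n,r}}-1,\qquad m:=n^{-N}/|B(0,r)| . \]
The periodic Green's function lies in $W^{1,1}$, so $\|\varphi_{n,r}\|_{W^{1,1}(\Om)}\le C/n$ uniformly in $r$.

The function $u+\varphi_{n,r}$ is harmonic outside $\overline{B_{n,r}}$. In the ball centered at $x_i$, its gradient is $m(x-x_i)/N+O(1)$ as $r\to0$ with $n$ fixed. Since $mr\to\infty$, the fraction of that ball on which the gradient has norm less than one tends to zero. Hence $F[u+\varphi_{n,r}]\to0$ as $r\to0$, and $\cF^*[u]=0$.
\end{rem}

\end{document}
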